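\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\def\R{\mathbb{R}}
\def\Ls{\mathbf{L}_\sigma}
\def\A{\mathbf{A}}
\def\Tb{\mathbf{T}}
\def\cS{\mathcal{S}}
\def\cN{\mathcal{N}}
\def\cC{\mathcal{C}}
\def\cP{\mathcal{P}}
\def\Prob{\mathbb{P}}
\def\tr{\operatorname{tr}}
\def\dist{\operatorname{dist}}
\def\epsilon{\varepsilon}

\begin{document}

\title{Sharp Eigenvalue Estimates and Capacity\\ for Linear Time-Varying Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study deterministic linear time-varying channels with an integrable spreading function. Every ordered eigenvalue of the channel correlation operator is shown to agree with the decreasing rearrangement of the squared modulus of the transfer function, with an error proportional to the product of delay spread and Doppler spread. The constant is universal, no non-degeneracy condition is needed, and the order of the error is optimal. For $2TW$ prolate transmission signals the same estimate holds up to an index shift governed by the perimeter of the time-frequency rectangle, and such a shift cannot be avoided. Non-asymptotic formulas for mutual information and water-filling capacity follow. The main tool is a Weyl law for localization operators in any dimension that is uniform across critical levels.
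\end{abstract}

\section{Introduction}

\subsection{Motivation}

The Fourier transform diagonalizes every time-invariant channel. Its spectrum can therefore be read off from its transfer function, and Shannon's water-filling formula follows \cite{Sha49,Gal68}. A time-varying channel $\Ls$ also has a transfer function, its Weyl symbol $\sigma$, but no fixed basis diagonalizes all such channels. When delay and Doppler spread are small, one still expects each unit area of the time-frequency plane to carry one subchannel with gain $|\sigma|^2$. We determine how accurate this picture is.

Our starting point is the work of Farrell and Strohmer \cite{FS11}. They assume that the spreading function satisfies
\begin{equation}\label{decay}
|\hat\sigma(\omega,x)|\le c_0\,e^{-\beta|\omega|-\alpha|x|}
\end{equation}
and transmit Weyl--Heisenberg signals of density $\rho^{-2}<1$. Their main theorem places each eigenvalue of the correlation matrix within
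\[
O\big(e^{-\rho(\alpha+\beta)/2}+(\alpha\beta D)^{-2}\big),\qquad 0<D<1,
\]
of some sample of $\cS=\bar\sigma\sharp\sigma$, the symbol of $\Ls^*\Ls$. This leaves room in three directions. Under \eqref{decay} the eigenvalues are themselves at most $16c_0^2(\alpha\beta)^{-2}$, so one would like an error of smaller order. One would like to know which sample belongs to which eigenvalue. Finally, one would like to avoid losing a fixed fraction of the signal dimensions.

\subsection{Contributions}

We describe the results informally here; the precise statements are Theorems~\ref{main} and~\ref{capacity}. Let $G=|\sigma|^2$ and let $G^*$ be its decreasing rearrangement. We prove that
\begin{equation}\label{informal}
|\lambda_j(\Ls^*\Ls)-G^*(j)|\le C\Delta\qquad\text{for every } j\ge1 .
\end{equation}
Here $C$ is an absolute constant, and $\Delta$ is a truncated second moment of the spreading function. It is finite whenever the spreading function is integrable. Under \eqref{decay} it is at most $64c_0^2(\alpha\beta)^{-3}$, and the eigenvalues can then be matched with samples of $\cS$ taken from distinct cells of a lattice of critical density. The exponent $3$ cannot be improved.

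For the $\lceil 2TW\rceil$ prolate spheroidal wave functions (PSWFs) of $[0,T]\times[-W,W]$, we prove \eqref{informal} with $G$ restricted to this rectangle, up to a shift of the index $j$. Apart from a logarithmic term, the shift is of the order of the perimeter. We show that this order is necessary in our class of channels. We do not determine whether a smaller shift suffices under \eqref{decay}, and we do not compute $C$.

As a consequence, time-frequency water-filling gives the capacity with an explicit error at every signal-to-noise ratio.

\subsection{Remarks on the proof strategy}

Approximate diagonalization by a lattice of pulses incurs an error from the first derivatives of $\sigma$, which is the square root of what \eqref{informal} allows. We therefore count eigenvalues without approximating eigenfunctions.

The number of eigenvalues above a level is the integral, over all Gaussian pulses, of the energy that the pulse has above that level. We compare this energy with its classical counterpart through an estimate of Berry--Esseen type. Integrating that estimate is not enough, because its tails accumulate wherever the symbol is nearly constant. The key step, Lemma~\ref{balance}, shows that after a small change of level the error at each point is compensated by a surplus of the opposite sign near the level set.

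\subsection{Connections to prior work}

Approximate diagonalization of underspread channels goes back to Kozek and others \cite{KM98,MH98}, and capacity formulas in terms of the transfer function were proposed in \cite{BS99}. Szeg\H{o} theorems and water-filling formulas were proved by Jung \cite{Jun18} for time-periodic channels, and by Hammerich \cite{Ham16} for dilated Schwartz symbols $\sigma(\cdot/r)$. Both are asymptotic. Hammerich's capacity formula has error $o(r^2)$, which Theorem~\ref{capacity} reduces to $O(1)$. Uniform convergence of ordered eigenvalues to a quantile function, without a rate, is known for Toeplitz-like matrices \cite{BBM15}.

In semiclassical analysis, the sharp remainder in Weyl's law at a regular level is classical, and critical levels can be treated by multiscale methods; see \cite{Hor68,Ivr98}. The closest result we know is due to Zielinski \cite{Zie07}, for elliptic differential operators. His remainder is a constant times the largest volume of an energy shell of width $\hbar$ within distance $\hbar^{1-\epsilon}$ of the level. For bounded symbols, Theorem~\ref{weyl} replaces this by the volume of the single shell of width $O(\hbar)$ around the level, with prefactor one. That prefactor is what yields a uniform estimate for individual eigenvalues.

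Several ingredients are adapted from earlier work. Lemma~\ref{propagation} is a version of a known wave packet estimate \cite{Tat04}. The Gaussian law in Lemma~\ref{local} was found at regular levels of Berezin--Toeplitz operators by Zelditch and Zhou \cite{ZZ19}; we need a weighted version that is uniform in the gradient. The passage to sharp cutoffs follows the Fourier Tauberian method \cite{Hor68}. Lemma~\ref{compress} is in the spirit of the bounds for Sylvester equations in \cite{BT17}.

Section~\ref{s:model} sets up the model, Section~\ref{s:eigen} contains the eigenvalue estimates, and Section~\ref{s:cap} treats mutual information and capacity.

\subsection{Mathematical tools and notation}

The following facts can be found in \cite{Fol89,Gro01}. For $z=(x,\omega)\in\R^{2d}$ let
\[
U_zf(t)=e^{2\pi i\omega\cdot(t-x/2)}f(t-x),\qquad [z,z']=\omega\cdot x'-x\cdot\omega' .
\]
Then $U_zU_{z'}=e^{\pi i[z,z']}U_{z+z'}$, and $U_\zeta$ has Weyl symbol $e_\zeta(z)=e^{2\pi i[\zeta,z]}$. Put $\varphi(t)=2^{d/4}e^{-\pi|t|^2}$ and $\varphi_z=U_z\varphi$, so that $|\langle\varphi_z,\varphi_w\rangle|=e^{-\pi|z-w|^2/2}$. The \emph{localization operator} with symbol $b$ is
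\[
\Tb_bf=\int b(z)\langle f,\varphi_z\rangle\varphi_z\,dz .
\]
Its Weyl symbol is $b*g$, where $g(z)=2^de^{-2\pi|z|^2}$. In particular $\Tb_1=I$, and $\tr P=\int\langle P\varphi_z,\varphi_z\rangle\,dz$ for $P\ge0$. If $b(w)=p\cdot w$ with $p=(p_1,p_2)$, then $e^{-it\Tb_b}=U_{tv}$ with $v=(p_2,-p_1)/2\pi$.

We write $\langle z\rangle=1+|z|$, and $|\Omega|$ for Lebesgue measure. The singular values of $Y$ are $s_k(Y)$, and $\|Y\|_1$, $\|Y\|_2$ are its trace and Hilbert--Schmidt norms. For self-adjoint $A$, let $\cN(A,E)=\tr 1_{(E,\infty)}(A)$. For $A\ge0$, a function $f\ge0$, and $u\ge0$, set
\[
\lambda(u)=\inf\{E\ge0:\cN(A,E)\le u\},\qquad f^*(u)=\inf\{E\ge0:|\{f>E\}|\le u\}.
\]
Thus $\lambda(u)=\lambda_j$ for $j-1\le u<j$, where $\lambda_1\ge\lambda_2\ge\dots$ are the min-max values of $A$. For compact $A$ these are the eigenvalues, padded with zeros. The letters $C,c$ denote positive constants that depend only on $d$ and on the exponents of the weights in use.

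\section{Channel Model and Signal Model}\label{s:model}

Let $d=1$. A \emph{channel} is an operator
\[
\Ls=\int U_\zeta\,d\mu(\zeta),\qquad\text{with Weyl symbol}\quad \sigma=\int e_\zeta\,d\mu(\zeta),
\]
where $\mu$ is a finite complex measure on the delay--Doppler plane. In the notation of \eqref{decay}, $d\mu=\hat\sigma(\omega,-x)\,dx\,d\omega$. Point scatterers and time-invariant channels are included. We put $G=|\sigma|^2$.

Fix any time unit $\ell>0$ and define
\[
M=\|\mu\|,\qquad \Delta=M\int\min\Big(1,\frac{x^2}{\ell^2}+\ell^2\omega^2\Big)\,d|\mu|(x,\omega).
\]
Then $\|\Ls\|\le M$, $G\le M^2$ and $\Delta\le M^2$. We exclude the trivial case $\Delta=0$, in which $\Ls$ is a multiple of the identity.

If $|\mu|/M$ has root-mean-square delay $\tau$ and Doppler shift $\upsilon$, the choice $\ell^2=\tau/\upsilon$ gives $\Delta\le2M^2\tau\upsilon$. Under \eqref{decay}, the choice $\ell^2=\beta/\alpha$ gives
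\begin{equation}\label{expdelta}
M\le\frac{4c_0}{\alpha\beta},\qquad \Delta\le\frac{64c_0^2}{(\alpha\beta)^3}.
\end{equation}

Let $I=[0,T]$, $J=[-W,W]$ and $R=I\times J$. Write $P_I$ and $B_J$ for the time-limiting and band-limiting projections. The transmission signals $\phi_1,\dots,\phi_N$, with $N=\lceil2TW\rceil$, are the leading orthonormal eigenfunctions of $P_IB_JP_I$, that is, the time-limited PSWFs. Let $Q$ be the projection onto their span.

The receiver observes $\Ls\sum_k x_k\phi_k$ in complex white Gaussian noise of variance $\eta^2$ and expands it in an orthonormal basis or a Parseval frame. The resulting channel matrix $\A$ satisfies $(\A^*\A)_{jk}=\langle\Ls\phi_k,\Ls\phi_j\rangle$. Hence $\A^*\A$ is the compression of $\Ls^*\Ls$ to the range of $Q$.

\section{Eigenvalue Estimates for Time-Varying Channels}\label{s:eigen}

\subsection{A uniform Weyl law for localization operators}

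In this subsection $d$ is arbitrary and $n=2d$.

\begin{theorem}[Uniform Weyl law]\label{weyl}
There is a constant $C_d$ with the following property. If $b:\R^{2d}\to\R$ is bounded and $\nabla b$ is Lipschitz with constant $h>0$, then for every $E\in\R$
\begin{equation}\label{weyleq}
|\{b>E+C_dh\}|\le\cN(\Tb_b,E)\le|\{b>E-C_dh\}| .
\end{equation}
For $d=1$ we also have, with $P=1_{(E,\infty)}(\Tb_b)$,
\begin{equation}\label{weylloc}
|R\cap\{b>E+C_1h\}|-C(T+W)\le\tr(\Tb_{1_R}P)\le|R\cap\{b>E-C_1h\}|+C(T+W).
\end{equation}
\end{theorem}

{\em Remark:} Let $a$ be real with all derivatives bounded, and put $b=a(\sqrt{2\pi\hbar}\,\cdot)$. By the Calder\'on--Vaillancourt theorem, the Weyl operator with symbol $b$ differs from $\Tb_b$ by $O(\hbar)$ in norm. So for the semiclassical Weyl quantization of $a$, the quantity $(2\pi\hbar)^d\cN(\,\cdot\,,E)$ lies between the two volumes $|\{a>E\pm O(\hbar)\}|$, uniformly in $E$.

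Dividing $b$ by $h$, we assume $h=1$ for the rest of this subsection. Put $A=\Tb_b$ and
\[
r(z)=1+|\nabla b(z)|,\qquad
\rho_E(z)=\langle1_{(E,\infty)}(A)\varphi_z,\varphi_z\rangle,\qquad
\kappa_E=g*1_{\{b>E\}} .
\]
Both $\rho_E$ and $\kappa_E$ take values in $[0,1]$ and decrease in $E$. Their integrals are $\cN(A,E)$ and $|\{b>E\}|$. The function $r$ is $1$-Lipschitz.

Let $b_z$ be the affine Taylor polynomial of $b$ at $z$, and let $R_z=\Tb_{b-b_z}$. The symbol of $R_z$ is bounded by $|w-z|^2/2$. Let $\Phi_t$ be the flow of the vector field $v=(\nabla_\omega b,-\nabla_xb)/2\pi$. For $|t|\le1$, Gronwall's inequality shows that $\Phi_t$ is $2$-Lipschitz and that
\begin{equation}\label{straight}
|\Phi_tz-z-tv(z)|\le|t|\,|v(z)|/2 .
\end{equation}

We measure concentration near $z$ by $\|f\|_{z,a}=\sup_w\langle w-z\rangle^a|\langle f,\varphi_w\rangle|$, where $a>n$. Expanding in the $\varphi_w$ gives
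\begin{align}
\|\Tb_\chi f\|_{z,a}&\le C\|f\|_{z,a+2}\qquad\text{if }|\chi(w)|\le\langle w-z\rangle^2,\label{mult}\\
|\langle f,f'\rangle|&\le C\langle z-z'\rangle^{-a}\|f\|_{z,a}\|f'\|_{z',a}.\label{pair}
\end{align}

\begin{lemma}\label{propagation}
For $|t|\le1$ we have $\|e^{-itA}f\|_{\Phi_tz,a}\le C\|f\|_{z,a}$.
\end{lemma}

\begin{IEEEproof}
Let $f_t=e^{-itA}f$ and $w_t=\Phi_tw$. The composition law for the $U_z$ gives
\[
i\frac{d}{dt}\varphi_{w_t}=(\Tb_{b_{w_t}}+\vartheta_t)\varphi_{w_t}
\]
with $\vartheta_t$ real. Hence, up to a term that only rotates its phase, the derivative of $\langle f_t,\varphi_{w_t}\rangle$ is $-i\langle f_t,R_{w_t}\varphi_{w_t}\rangle$. For $t\ge0$ it follows that
\[
|\langle f_t,\varphi_{w_t}\rangle|\le|\langle f,\varphi_w\rangle|+\int_0^t\!\!\int|w'-w_s|^2e^{-\pi|w'-w_s|^2/2}|\langle f_s,\varphi_{w'}\rangle|\,dw'\,ds .
\]
For $\Theta\ge1$ define the bounded function
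\[
y(t)=\sup_w\,\min(\langle w-z\rangle^a,\Theta)\,|\langle f_t,\varphi_{w_t}\rangle| .
\]
If $w'=\Phi_sw''$, then $|w-w''|\le2|w_s-w'|$. So the weight at $w$ is at most $C\langle w_s-w'\rangle^a$ times the weight at $w''$, and $y(t)\le y(0)+C\int_0^ty$. Apply Gronwall's inequality, let $\Theta\to\infty$, and use $|w_t-\Phi_tz|\le2|w-z|$. Negative times are treated in the same way.
\end{IEEEproof}

The next lemma is the Berry--Esseen estimate. Let $\xi$ be a random vector with density $g$.

\begin{lemma}\label{local}
Fix $z$ and $E$, and write $p=\nabla b(z)$, $r=r(z)$ and $y=E-b(z)$. Both $\rho_E(z)$ and $\kappa_E(z)$ differ from $\Prob(p\cdot\xi>y)$ by at most $C\varpi(y)$, where
\[
\varpi(y)=r^{-1}\langle y/r\rangle^{-n-3}.
\]
\end{lemma}

\begin{IEEEproof}
Put $B=A-b(z)$, $B_0=\Tb_{b_z}-b(z)$ and $v=v(z)$. Let $\nu$ and $\nu_0$ be the spectral measures of $B$ and $B_0$ in the state $\varphi_z$. Since $\langle e^{-itB_0}\varphi_z,\varphi_z\rangle=e^{-t^2|p|^2/8\pi}$, the measure $\nu_0$ is the law of $p\cdot\xi$. For $\rho_E$ we must therefore bound $\Psi(y)=(\nu-\nu_0)((y,\infty))$. By Duhamel's formula,
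\[
q(t):=\int\Psi(y)e^{-ity}dy
=\frac{\langle(e^{-itB_0}-e^{-itB})\varphi_z,\varphi_z\rangle}{it}
=\int_0^1\big\langle R_ze^{-istB_0}\varphi_z,\,e^{i(1-s)tB}\varphi_z\big\rangle\,ds .
\]

Let $|t|\le1$ and $k\le n+3$. The derivative $q^{(k)}(t)$ is bounded by the supremum, over $0\le s\le1$ and $0\le j\le k$, of
\begin{equation}\label{terms}
\big|\big\langle R_ze^{-istB_0}B_0^j\varphi_z,\,e^{i(1-s)tB}B^{k-j}\varphi_z\big\rangle\big| .
\end{equation}
The symbols of $B$ and $B_0$ are bounded by $r\langle w-z\rangle^2$. By \eqref{mult}, $B^j\varphi_z$ and $B_0^j\varphi_z$ have $\|\cdot\|_{z,a}$-norm at most $Cr^j$, for each fixed $a$.

Put $z_1=z+stv$ and $z_2=\Phi_{-(1-s)t}z$. The operator $e^{-istB_0}$ equals $U_{stv}$ up to a phase, and the symbol of $R_z$ is at most $\langle tv\rangle^2\langle w-z_1\rangle^2$. So the first vector in \eqref{terms} has $\|\cdot\|_{z_1,a}$-norm at most $C\langle tv\rangle^2r^j$. By Lemma~\ref{propagation}, the second has $\|\cdot\|_{z_2,a}$-norm at most $Cr^{k-j}$. By \eqref{straight}, $|z_1-z_2|\ge|tv|/2$. Now \eqref{pair} with $a=n+4$, together with $\langle tr\rangle\le2\pi\langle tv\rangle$, gives
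\begin{equation}\label{qbound}
|q^{(k)}(t)|\le Cr^k\langle tr\rangle^{-2}.
\end{equation}
The Fourier transform $e^{-t^2|p|^2/8\pi}$ of $\nu_0$ obeys the same bounds.

Fix a Schwartz function $\psi\ge0$ with integral one that is positive on $[-1,1]$ and satisfies $\int\psi(y)e^{-ity}dy=0$ for $|t|\ge1$. The right side of \eqref{qbound} has integral at most $Cr^{k-1}$. Fourier inversion, used once directly and once after $n+3$ integrations by parts, gives
\[
|\psi*\Psi|+|\psi'*\Psi|+\psi*\nu_0\le C\varpi .
\]
Since $\psi*\nu=\psi*\nu_0-\psi'*\Psi$, both $\nu$ and $\nu_0$ give mass at most $C\varpi(y)$ to $[y-1,y+1]$. As $\varpi(y-y')\le\langle y'\rangle^{n+3}\varpi(y)$, we obtain
\[
|\Psi(y)-\Psi(y-y')|\le C\langle y'\rangle^{n+4}\varpi(y).
\]
Integrating against $\psi(y')$ gives $|\Psi-\psi*\Psi|\le C\varpi$. Hence $|\Psi|\le C\varpi$.

Next, $\kappa_E(z)=\Prob(b(z+\xi)>E)$. This event differs from $\{p\cdot\xi>y\}$ only where $|p\cdot\xi-y|\le|\xi|^2/2$. In the shell $k-1\le|\xi|<k$, this condition forces $|y|\le rk^2$ and confines $\xi$ to a set of volume at most $Ck^{n+1}/r$. Its probability is therefore at most
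\[
\frac Cr\sum_{k\ge1,\;k^2\ge|y|/r}k^{n+1}e^{-2\pi(k-1)^2}\le C\varpi(y).
\]
\end{IEEEproof}

Lemma~\ref{local} gives decay in the value of $b$. We also need decay in the distance from the level set. Let
\[
c_1=2\int\langle w\rangle^2e^{|w|-\pi|w|^2/2}dw,\qquad
\Sigma=\{|b|\le c_1r\},\qquad \delta(z)=\dist(z,\Sigma).
\]

\begin{lemma}\label{agmon}
If $b(z)\le0$, then $\rho_0(z)\le e^{-2\delta(z)}$. If $b(z)>0$, then $1-\kappa_0(z)\le Ce^{-2\delta(z)}$.
\end{lemma}

\begin{IEEEproof}
Let $P=1_{(0,\infty)}(A)$. Since $PA\ge0$,
\[
0\le\langle A\varphi_z,P\varphi_z\rangle=b(z)\rho_0(z)+\int(b(w)-b(z))\langle\varphi_z,\varphi_w\rangle\langle\varphi_w,P\varphi_z\rangle\,dw .
\]
We have $|\langle\varphi_w,P\varphi_z\rangle|\le\sqrt{\rho_0(w)\rho_0(z)}$. So wherever $b(z)<-c_1r(z)$,
\[
\sqrt{\rho_0(z)}\le c_1^{-1}\int\langle w-z\rangle^2e^{-\pi|w-z|^2/2}\sqrt{\rho_0(w)}\,dw .
\]
Let $\delta'$ be the distance to $\{b\ge-c_1r\}$, truncated at a finite height, and let $S=\sup e^{\delta'}\sqrt{\rho_0}<\infty$. Since $\delta'$ is $1$-Lipschitz, the last inequality gives $e^{\delta'}\sqrt{\rho_0}\le S/2$ on $\{b<-c_1r\}$. Elsewhere $e^{\delta'}\sqrt{\rho_0}\le1$. Thus $S\le1$. The untruncated distance equals $\delta$ where $b\le0$, and the first claim follows.

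The zeros of $b$ lie in $\Sigma$. Hence $1-\kappa_0(z)\le\Prob(|\xi|\ge\delta(z))$ when $b(z)>0$, which gives the second claim.
\end{IEEEproof}

We now show that each local excess is compensated by a nearby deficit. Let $k(z)=c\langle z\rangle^{-n-2}$, normalized to have integral one.

\begin{lemma}\label{balance}
There is $K\ge1$, depending only on $d$, such that the positive and negative parts of $D=\rho_K-\kappa_{-K}$ satisfy $D_+\le k*D_-$ everywhere.
\end{lemma}

\begin{IEEEproof}
The constants in this proof do not depend on $K$. Put $\theta=\min(1,K/r)$, so that $1/(r+K)\le\theta/K$.

We have $D\le\rho_K-\kappa_K$ and $D\le\rho_{-K}-\kappa_{-K}$. Apply Lemma~\ref{local} at whichever of the levels $\pm K$ is farther from $b(z)$. Together with Lemma~\ref{agmon}, this gives
\begin{equation}\label{two}
D\le\frac Cr\Big(1+\frac{K+|b|}r\Big)^{-n-3},\qquad D\le Ce^{-2\delta}.
\end{equation}
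If $\Sigma$ is empty, then $D\le0$ and we are done. Otherwise fix $z$, let $z'$ be a nearest point of $\Sigma$, and write $\delta=\delta(z)$, $p=\nabla b(z)$ and $r=r(z)$.

{\em The excess at $z$.} We claim that
\begin{equation}\label{excess}
D(z)\le CK^{-1/2}\theta(z')\langle\delta\rangle^{-n-2}.
\end{equation}

Suppose first that $\delta\le|p|/2$. Then $r(z')\le2r$, so $\theta(z)\le2\theta(z')$. The function $b$ has no zero in the open ball of radius $\delta$ about $z$. Taylor's formula along the gradient therefore gives $|b(z)|\ge|p|\delta-\delta^2/2\ge|p|\delta/2$. If $\delta\ge1$, then $|p|\ge r/2$. So for every $\delta$ we have $1+|b(z)|/r\ge c\langle\delta\rangle$. The first bound in \eqref{two} now gives $D(z)\le C(r+K)^{-1}\langle\delta\rangle^{-n-2}$, which implies \eqref{excess}.

Suppose next that $\delta>|p|/2$. Then $r(z')\le1+3\delta$, so $\theta(z')\ge1/(3\langle\delta\rangle)$. The first bound in \eqref{two} is at most $C/K$. Its geometric mean with the second is at most $CK^{-1/2}e^{-\delta}$, and \eqref{excess} follows again.

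{\em The deficit near $z'$.} Let $|w-z'|\le1$ and $p'=\nabla b(w)$. Then $r(w)$ and $r(z')$ agree within a factor of $2$, and $|b(w)|\le c_2r(w)$ with $c_2=2c_1+2$. Hence $\langle(\pm K-b(w))/r(w)\rangle\ge c\,(1+K/r(w))$, and Lemma~\ref{local} gives
\[
-D(w)\ge\Prob\big(-K<b(w)+p'\cdot\xi\le K\big)-C\theta(w)/K .
\]
Take $K\ge2c_2+2$. If $|p'|\le1$, the probability is at least $\Prob(|p'\cdot\xi|\le1)\ge1/2$. If $|p'|>1$, it is the probability that a centered normal variable of variance $1/4\pi$ lies in an interval with half-length $K/|p'|\ge\theta(w)$ and center at most $2c_2$ from the origin. In both cases it is at least $c\,\theta(w)$.

For large $K$ we conclude that $D_-\ge c\,\theta(z')$ on the unit ball about $z'$. Therefore
\[
k*D_-(z)\ge c\,\theta(z')\langle\delta\rangle^{-n-2}.
\]
This dominates \eqref{excess} once $K$ is large enough.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{weyl}]
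Lemma~\ref{balance} gives $\int D_+\le\int D_-$. Adding $\int\min(\rho_K,\kappa_{-K})$ to both sides yields $\cN(A,K)\le|\{b>-K\}|$, whether or not these quantities are finite.

For the symbol $-b$, the function $D$ becomes $g*1_{\{b\ge K\}}(z)-\langle1_{[-K,\infty)}(A)\varphi_z,\varphi_z\rangle$. The same argument then gives $|\{b\ge K\}|\le\tr1_{[-K,\infty)}(A)$. Subtracting arbitrary constants from $b$ proves \eqref{weyleq} with $C_d=3K$.

Now let $d=1$. Since $0\le D_-\le1$,
\[
\int_RD\le\int_R(k*D_--D_-)\le\int k(w)\,|R\,\triangle\,(R+w)|\,dw\le C(T+W).
\]
In the same way, removing the convolution with $g$ changes the integral of an indicator function over $R$ by at most $C(T+W)$. Since $\tr(\Tb_{1_R}P)=\int_R\rho_E$, applying this to $b$ and $-b$ proves \eqref{weylloc}.
\end{IEEEproof}

\subsection{Eigenvalue estimates}

We return to $d=1$ and state the main result. Write $G_R=G1_R$.

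\begin{theorem}[Eigenvalue estimate]\label{main}
There is an absolute constant $C$ such that the following holds for every channel and every $\ell>0$.

(a) For all $j\ge1$ and $j-1\le u\le j$,
\[
|\lambda_j(\Ls^*\Ls)-G^*(u)|\le C\Delta .
\]

(b) Let $T,W>0$, let $\lambda(u)=\lambda_{\lfloor u\rfloor+1}(\A^*\A)$, and put
\[
m=C\Big(\frac T\ell+W\ell+\log^4\frac{2M^2}\Delta\Big).
\]
Then for all $u\ge0$,
\begin{equation}\label{shift}
\lambda(u+m)\le G_R^*(u)+C\Delta,\qquad G_R^*(u+m)\le\lambda(u)+C\Delta .
\end{equation}

Moreover, $\|\cS-G\|_\infty\le2\pi\Delta$.
\end{theorem}

{\em Remark 1:} Under \eqref{decay} the error is $O(c_0^2(\alpha\beta)^{-3})$, by \eqref{expdelta}. For a fixed channel, the fraction $m/N$ tends to zero as $T,W\to\infty$.

{\em Remark 2:} For comparison, here is what approximate diagonalization gives for signals of the type used in \cite{FS11}. Take $\ell=1$, and let $\{U_z\psi\}_{z\in\mathcal J}$ be a finite part of an orthonormal Weyl--Heisenberg system with a Schwartz window. Then
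\[
\Ls U_z\psi-\sigma(z)U_z\psi=\int e_\zeta(z)\,U_z(U_\zeta\psi-\psi)\,d\mu(\zeta).
\]
The synthesis operator of the window $U_\zeta\psi-\psi$ has norm $O(\min(1,|\zeta|))$ \cite[Ch.~12]{Gro01}. By the Cauchy--Schwarz inequality, the ordered singular values of the channel matrix are within $O(\sqrt\Delta)$ of the ordered samples $|\sigma(z)|$. The eigenvalue error is thus $O(M\sqrt\Delta)$. Theorem~\ref{main} squares this relative error.

Part (b) requires two more lemmas. For an operator $Y$ let
\[
\Lambda(Y)=\sum_k\log(1+s_k(Y)).
\]
This functional is subadditive: $\Lambda(Y+Y')\le\Lambda(Y)+\Lambda(Y')$ \cite{SS75}.

\begin{lemma}\label{compress}
Let $A$ be bounded and self-adjoint, and let $A_Q$ be its compression to the range of a finite-rank orthogonal projection $Q$. Let $\epsilon>0$ and $Y=(I-Q)AQ/\epsilon$. Then for all $E$,
\[
\tr\big(Q1_{(E+\epsilon,\infty)}(A)\big)-4\Lambda(Y)\le\cN(A_Q,E)\le\tr\big(Q1_{(E-\epsilon,\infty)}(A)\big)+4\Lambda(Y).
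\]
\end{lemma}

\begin{IEEEproof}
Normalize so that $E=\epsilon=1$. Put $P_1=1_{[1,\infty)}(A_Q)\le Q$ and $P_0=1_{(-\infty,0]}(A)$. Then
\[
\tr P_1\le\tr(Q(I-P_0))+\|P_0P_1\|_2^2 .
\]
For $t\ge0$ let $X_t=e^{tA}P_0P_1e^{-tA_Q}$, so that $\|X_t\|\le e^{-t}$. Its derivative is
\[
X_t'=AX_t-X_tA_Q=e^{tA}P_0\,Y\,P_1e^{-tA_Q}.
\]
The first expression gives $\|X_t'\|\le2/(et)\le1/t$. The second gives $s_k(X_t')\le s_k$, where $s_k=s_k(Y)$. Hence $s_k(X_t')\le2s_k/(1+ts_k)$, and
\begin{align*}
\|P_0P_1\|_2^2&\le2\int_0^\infty\|X_t\|\,\|X_t'\|_1\,dt
\le4\sum_k\int_0^\infty\frac{s_ke^{-t}}{1+ts_k}\,dt\\
&=4\sum_k\int_0^\infty e^{-t}\log(1+ts_k)\,dt\le4\Lambda(Y),
\end{align*}
by Jensen's inequality. This proves the upper bound, even with eigenvalues equal to $E$ counted. For the lower bound, apply it to $-A$ and subtract from $\tr Q$.
\end{IEEEproof}

\begin{lemma}\label{prolate}
Let $Q$ be the projection onto the transmission signals, and let $L=T+W$.

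(i) We have $\|Q-\Tb_{1_R}\|_1\le C(1+L)$.

(ii) Let $\Gamma\ge1$ and $A=\int U_\zeta\,d\nu$, where $\nu$ is supported in $|\zeta|\le2$, $\|\nu\|\le\Gamma$ and $\int|\zeta|^2d|\nu|\le4$. Then $\Lambda([A,Q])\le C(L+\log^42\Gamma)$.
\end{lemma}

\begin{IEEEproof}
We use the following theorem of Karnik, Romberg and Davenport \cite{KRD21}. For intervals $I',J'$ with $|I'||J'|=\gamma$ and $0<\epsilon<1/2$, at most $C\log(2+\gamma)\log(1/\epsilon)$ eigenvalues of $P_{I'}B_{J'}P_{I'}$ lie in $(\epsilon,1-\epsilon)$. All its eigenvalues lie in $[0,1]$, and their sum is $\gamma$.

Call a contraction \emph{of type $(a,a')$} if, for every $0<\epsilon<1$, at most $a+a'\log(2/\epsilon)$ of its singular values exceed $\epsilon$. Integrating over $\epsilon$ shows that such a contraction $Y$ satisfies, for $t\ge1$,
\begin{equation}\label{type}
\|Y\|_1\le C(a+a'),\qquad \Lambda(tY)\le C(a\log2t+a'\log^22t).
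\end{equation}
By the cited theorem, $P_{I'}B_{J'}$ is of type $(2\gamma,C\log(2+\gamma))$.

Put $Z=P_IB_JP_I$ and $Z'=1_{(1/2,1]}(Z)$. Then $Z-Z'$ is of type $(0,C\log(2+L))$. Consequently
\[
\operatorname{rank}(Q-Z')=|N-\tr Z'|\le1+\|Z-Z'\|_1\le C\log(2+L).
\]
So $Q-Z$ is also of type $(0,C\log(2+L))$.

(i) By \eqref{type}, it suffices to estimate $Z-\Tb_{1_R}$. Let $F=\Tb_{1_{I\times\R}}$ and $F'=\Tb_{1_{\R\times J}}$. These are multiplication by a Gaussian smoothing of $1_I$ in time, and of $1_J$ in frequency. We have
\[
Z-FF'F=(P_I-F)B_JP_I+FB_J(P_I-F)+F(B_J-F')F .
\]
Split the time and frequency axes into unit intervals, for which $\|P_{I'}B_{J'}\|_1\le C$. The smoothing errors have Gaussian decay away from the endpoints of $I$ and $J$. Summing over the intervals gives $\|Z-FF'F\|_1\le C(1+L)$.

Next, write $(FF'F-1_R(z))\varphi_z$ as an integral over three points $w_i=(x_i,\omega_i)$, using $\Tb_1^3=I$ for the second term. The integrand is
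\[
\big(1_I(x_1)1_J(\omega_2)1_I(x_3)-1_R(z)\big)\langle\varphi_z,\varphi_{w_3}\rangle\langle\varphi_{w_3},\varphi_{w_2}\rangle\langle\varphi_{w_2},\varphi_{w_1}\rangle\varphi_{w_1}.
\]
It vanishes when all three points are within $\dist(z,\partial R)/2$ of $z$. The integral therefore has norm at most $Ce^{-\dist(z,\partial R)}$, and
\[
\|FF'F-\Tb_{1_R}\|_1\le\int\|(FF'F-1_R(z))\varphi_z\|\,dz\le C(1+L).
\]

(ii) By \eqref{type}, $\Lambda([A,Q-Z])\le C\log(2+L)\log^22\Gamma$. It remains to treat $[A,Z]$.

Let $i_0\ge0$ be the least integer with $4^{i_0}\ge\Gamma$. Write $A=\sum_{i=0}^{i_0}A_i$, where $A_i$ comes from $2^{-i}<|\zeta|\le2^{1-i}$ for $i<i_0$, and $A_{i_0}$ comes from $|\zeta|\le2^{1-i_0}$. Then $\|A_i\|\le4^{i+1}$.

Let $I_i$ and $J_i$ be the $2^{1-i}$-neighborhoods of the endpoints of $I$ and $J$. The commutator $[A_i,P_I]$ is unchanged by multiplication with $P_{I_i}$ on either side, and the same holds for $[A_i,B_J]$ and $B_{J_i}$. Thus
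\[
[A_i,Z]=[A_i,P_I]\,(P_{I_i}B_J)\,P_I+(P_IB_{J_i})\,[A_i,B_J]\,P_I+P_I\,(B_JP_{I_i})\,[A_i,P_I].
\]
Each of $I_i$ and $J_i$ consists of at most two intervals of length at most $2^{3-i}$. By \eqref{type} and subadditivity,
\[
\Lambda([A_i,Z])\le C\big(2^{-i}(i+1)L+(i+1)^2\log(2+L)\big).
\]
The sum over $i\le i_0$ is at most $C(L+\log(2+L)\log^32\Gamma)$. Distinguishing whether or not $L\ge\log^62\Gamma$ shows that this is at most $C(L+\log^42\Gamma)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{main}]
A unitary dilation reduces the theorem to $\ell=1$. It preserves areas and maps the PSWFs of $R$ to those of a rectangle with sides $T/\ell$ and $2W\ell$. We have
\[
\Ls^*\Ls=\iint e^{-\pi i[\zeta,\zeta']}U_{\zeta'-\zeta}\,d\bar\mu(\zeta)\,d\mu(\zeta'),\qquad
G=\iint e_{\zeta'-\zeta}\,d\bar\mu(\zeta)\,d\mu(\zeta').
\]
Since $|e^{-\pi i[\zeta,\zeta']}-1|\le\pi\min(1,|\zeta|^2)+\pi\min(1,|\zeta'|^2)$, the bound on $\cS-G$ follows.

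Let $\mu_1$ be the restriction of $\mu$ to the unit disk, let $\sigma_1$ be its symbol, and put $b=|\sigma_1|^2$. Then
\[
\|\mu-\mu_1\|\le\Delta/M,\qquad \iint|\zeta-\zeta'|^2\,d|\mu_1|\,d|\mu_1|\le4\Delta .
\]
Thus $\|G-b\|_\infty\le2\Delta$, and $\nabla b$ is Lipschitz with constant $16\pi^2\Delta$. Since $\Tb_{e_\zeta}=e^{-\pi|\zeta|^2/2}U_\zeta$, we also have
\[
\|\Ls^*\Ls-\Tb_b\|\le2\Delta+\iint\Big(\pi|\zeta||\zeta'|+\frac\pi2|\zeta-\zeta'|^2\Big)\,d|\mu_1|\,d|\mu_1|\le12\Delta .
\]

The min-max principle and \eqref{weyleq} now give
\[
|\{G>E+C\Delta\}|\le\cN(\Ls^*\Ls,E)\le|\{G>E-C\Delta\}| .
\]
This is (a) for $j-1\le u<j$. Since $G$ is continuous on a connected space, $G^*$ has no jumps, so $u=j$ is included.

For (b), the operator $\Tb_b/\Delta$ satisfies the hypotheses of Lemma~\ref{prolate}(ii) with $\Gamma=M^2/\Delta$. Apply Lemma~\ref{compress} to $\Tb_b$ with $\epsilon=\Delta$, noting that $(I-Q)\Tb_bQ=(I-Q)[\Tb_b,Q]$. In the resulting traces, replace $Q$ by $\Tb_{1_R}$ using Lemma~\ref{prolate}(i), and then use \eqref{weylloc}. Since $\A^*\A$ is within $12\Delta$ of the compression of $\Tb_b$, we obtain
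\[
|R\cap\{G>E+C\Delta\}|-m\le\cN(\A^*\A,E)\le|R\cap\{G>E-C\Delta\}|+m .
\]
The choices $E=G_R^*(u)+C\Delta$ and $E=\lambda(u)$ give \eqref{shift}.
\end{IEEEproof}

Part (a) can be restated in terms of samples, as in \cite{FS11}. The position of each sample inside its cell depends on the channel.

\begin{corollary}\label{samples}
Assume \eqref{decay} and $\sigma\not\equiv0$. Tile the plane by translates of a half-open rectangle of area one. There are points $z_1,z_2,\dots$, no two in the same tile, such that for all $j$
\[
|\lambda_j(\Ls^*\Ls)-\cS(z_j)|\le Cc_0^2(\alpha\beta)^{-3}.
\]
\end{corollary}

\begin{IEEEproof}
The symbol is real analytic and vanishes at infinity. So $G^*>0$ everywhere, and the sets $\Omega_j=\{G^*(j)\le G\le G^*(j-1)\}$ are bounded. By equimeasurability, a union of $k$ of these sets has area at least $k$, and hence meets at least $k$ tiles. Hall's theorem for families of finite sets \cite{Hal48} provides points $z_j\in\Omega_j$ in distinct tiles. Now apply Theorem~\ref{main} and \eqref{expdelta}.
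\end{IEEEproof}

\subsection{Sharpness}

The first statement below shows that $G^*$ does not determine the eigenvalues more accurately than Theorem~\ref{main} asserts. The second shows that a shift of perimeter order is needed, for instance when $T=W$, however large the constant in front of $\Delta$ is chosen.

\begin{proposition}\label{sharp}
(i) Let $h=1/(\alpha\beta)\le1$. There are pairs of channels satisfying \eqref{decay} with $c_0\le C\alpha\beta$, and hence with $\Delta\le Ch$, whose functions $G^*$ are arbitrarily close in the supremum norm and whose largest eigenvalues differ by at least $h/9$.

(ii) Let $\ell=1$ and $C_0>0$. There are a channel and a constant $c'>0$ such that, for all $T\ge1$ and all large $W$, the inequality $G_R^*(m)\le\lambda_1(\A^*\A)+C_0\Delta$ forces $m\ge c'W$.
\end{proposition}

\begin{IEEEproof}
(i) In the time unit $\ell=\sqrt{\beta/\alpha}$, let $\sigma_h(z)=e^{-\pi h|z|^2}$. In the original units its spreading function is $\alpha\beta e^{-\pi(\alpha^2x^2+\beta^2\omega^2)}$. By Mehler's formula \cite{Fol89}, its Weyl operator $H$ is positive and compact with norm $(1+h/2)^{-1}$. Also $(\sigma_h^2)^*(u)=e^{-2hu}$.

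Compare the symbols $\sigma_{h/2}$ and $\sigma_h+\sigma_h(\cdot-w)$. Both satisfy \eqref{decay} with $c_0\le C\alpha\beta$, uniformly in $w$. The first has $G^*(u)=e^{-hu}$ and $\lambda_1=(1+h/4)^{-2}$.

For the second, $G^*(u)\to e^{-hu}$ uniformly as $|w|\to\infty$. Its operator is $H+U_wHU_w^*$, and the product of the two summands tends to zero in norm, because $H$ is compact and $U_w\to0$ weakly. Hence $\lambda_1\to(1+h/2)^{-2}$. Finally, $(1+h/4)^{-2}-(1+h/2)^{-2}\ge h/8$.

(ii) For a large integer $k$ let
\[
b(t,\omega)=k^2\cos(2\pi\omega/k)+V(t),\qquad V(t)=k^8\big(e^{-(1+t/k^4)^2}-e^{-1}\big),
\]
and let $B$ be its Weyl operator. The spreading measure $\nu$ of $B$ satisfies $\int|\zeta|^2d|\nu|\le C$, uniformly in $k$. Take $\Ls=I+\epsilon B$ with $\epsilon=\|\nu\|^{-2}$. Then $\Delta\le C\epsilon$ and $\epsilon^2\|B\|^2\le\epsilon$.

We have $-k^4t\le V(t)\le0$ for $t\ge0$, and $V(t)\le-k^3/2$ for $t\ge1/k$. Let $f$ be a unit vector supported in $t\ge0$, and let $f_1$ be its restriction to $t\ge1/k$. Since $U_{(1/k,0)}f$ is supported in $t\ge1/k$,
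\[
\langle Bf,f\rangle=k^2\operatorname{Re}\langle U_{(1/k,0)}f,f\rangle+\langle Vf,f\rangle\le k^2\|f_1\|-\tfrac12k^3\|f_1\|^2\le k/2 .
\]
Therefore $\lambda_1(\A^*\A)\le1+\epsilon(k+1)$.

On the other hand, $G\ge1+2\epsilon b\ge1+\epsilon k^2/2$ wherever $0\le t\le1/(4k^2)$ and $\cos(2\pi\omega/k)\ge1/2$. For $W\ge k$ this set meets $R$ in area at least $W/(12k^2)$. Choose $k$ with $k^2/2>k+1+CC_0$, and put $c'=1/(12k^2)$.
\end{IEEEproof}

\section{From Eigenvalues to Mutual Information and Capacity}\label{s:cap}

With independent standard complex Gaussian inputs, the mutual information of the system in Section~\ref{s:model} is
\[
\mathcal I=\sum_{j=1}^N\log\big(1+\lambda_j(\A^*\A)/\eta^2\big).
\]
For an energy budget $\cP>0$ and a function $f\ge0$ on the half-line or the plane, define
\[
\cC[f]=\sup\Big\{\int\log\big(1+pf/\eta^2\big):\ p\ge0,\ \int p\le\cP\Big\}.
\]
If the sets $\{f>E\}$, $E>0$, have finite measure, the supremum is given by water-filling, and $\cC[f]=\cC[f^*]$. The capacity of parallel Gaussian channels with gains $\lambda_j$ is $\cC[\lambda]$ \cite{Gal68}. We write $\cC_{T,W}$ for the capacity with the $N$ prolate signals, and $\cC_\infty$ for the capacity with unrestricted signals.

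\begin{theorem}[Mutual information and capacity]\label{capacity}
Let $C$ and $m$ be as in Theorem~\ref{main}. For all $\eta,\cP,T,W>0$,
\begin{align}
\Big|\mathcal I-\int_R\log\Big(1+\frac{|\sigma|^2}{\eta^2}\Big)\Big|
&\le N\log\Big(1+\frac{C\Delta}{\eta^2}\Big)+m\log\Big(1+\frac{M^2}{\eta^2}\Big),\label{mi}\\
\big|\cC_{T,W}-\cC[G_R]\big|
&\le\frac{C\Delta\cP}{\eta^2}+m\log\Big(1+\frac{M^2\cP}{m\eta^2}\Big).\label{capR}
\end{align}
If $\mu$ has a density, so that $\Ls$ is compact and $\sigma$ vanishes at infinity, then
\begin{equation}\label{capinf}
\big|\cC_\infty-\cC[G]\big|\le\frac{C\Delta\cP}{\eta^2}.
\end{equation}
\end{theorem}

{\em Remark 1:} The mutual information estimate of \cite{FS11} contains a term that reflects the dimension loss $1-\rho^{-2}$ and grows like $TW$. In \eqref{mi} it is replaced by a boundary term. For a time-invariant channel with integrable impulse response, take $\ell=\sqrt T$ and let $T\to\infty$ with $W$ fixed. Then $\Delta\to0$ and $m/N\to0$, which recovers Shannon's formula.

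{\em Remark 2:} For the dilated symbols $\sigma(\cdot/r)$ of \cite{Ham16}, we have $\Delta=O(r^{-2})$ and $\cP=O(r^2)$, so the error in \eqref{capinf} is $O(1)$. As a bound valid for all $\cP$, \eqref{capinf} has the optimal order. Indeed, for the Gaussian symbol $\sigma_h$ above, $\eta^2(\cC[G]-\cC_\infty)/\cP\to1-(1+h/2)^{-2}\ge h/2$ as $\cP\to0$, while $\Delta\le h/\pi$.

\begin{IEEEproof}[Proof of Theorem~\ref{capacity}]
The functions $\lambda$ and $G_R^*$ are bounded by $M^2$ and vanish for $u\ge N$. Let $(f_1,f_2)$ be this pair in either order. By \eqref{shift}, $f_1(u+m)\le f_2(u)+C\Delta$.

Split $\int\log(1+f_1/\eta^2)$ at $u=m$. The part over $[0,m]$ is at most $m\log(1+M^2/\eta^2)$. The rest is at most $\int\log(1+f_2/\eta^2)+N\log(1+C\Delta/\eta^2)$, because $\log(1+a+a')\le\log(1+a)+\log(1+a')$ for $a,a'\ge0$. This proves \eqref{mi}.

Now let $p$ be an admissible allocation for $f_1$. By Jensen's inequality, $[0,m]$ contributes at most $m\log(1+M^2\cP/(m\eta^2))$. The shifted allocation $\tilde p=p(\cdot+m)$ is admissible for $f_2$, and
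\[
\log\big(1+\tilde p\,(f_2+C\Delta)/\eta^2\big)\le\log\big(1+\tilde pf_2/\eta^2\big)+C\Delta\,\tilde p/\eta^2 .
\]
Integrating proves \eqref{capR}. The same argument with $m=0$ and Theorem~\ref{main}(a) proves \eqref{capinf}.
\end{IEEEproof}

\end{document}
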